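\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pb}{\overline{p}}
\newcommand{\Zq}{\Z[[q]]}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kro}[2]{\genfrac(){}{}{#1}{#2}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Av}{Av}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Overpartition congruences from the Fricke involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of numerical verifications, of the infinite
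families of overpartition congruences modulo $m=3,5,7,11$ due to Ryan, Sirolli,
Villegas-Morales and Zheng. Modulo $m$, the relevant generating series is a
modular form of level $4$ lying in an eigenspace of the Fricke involution, and
for these four primes the eigenspace is a line. We also recover their existence
theorem for every odd prime $m$.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's congruences modulo $5$, $7$ and $11$ are the first examples of
arithmetic progressions on which the partition function $p(n)$ is divisible by
a fixed prime. Ono \cite{ono} showed that such progressions exist for every
prime $m\geq5$, by applying Hecke operators to modular forms of half-integral
weight.

\medskip

An overpartition is a partition in which one may overline the first copy of
each part \cite{overpartitions}. We write $\pb(n)$ for the number of
overpartitions of $n$, with $\pb(0)=1$. Treneer \cite{treneer} extended Ono's
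method to a class of functions that includes $\pb$, and Ryan, Sirolli,
Villegas-Morales and Zheng sharpened the resulting statement as follows.

\begin{thm}[{\cite[Thm.~1.1]{rsvz}}]
\label{thm:exist}
For each odd prime $m$, a positive proportion of the primes
$\ell\equiv-1\pmod{16m}$ satisfy
\[
  \pb(m\ell^3n)\equiv0\pmod m \qquad\text{whenever } \gcd(n,m\ell)=1.
\]
\end{thm}

Their main results give explicit infinite sets of primes $\ell$ when
$m\leq11$. Put $k_3=5$, and $k_m=m-2$ for primes $m>3$.

\begin{thm}[{\cite[Thm.~1.2]{rsvz}}]
\label{thm:cube}
If $m\in\{3,5,7,11\}$ and the odd prime $\ell$ satisfies
$1+\ell^{k_m-2}\equiv0\pmod m$, then
\[
  \pb(m\ell^3n)\equiv0\pmod m \qquad\text{whenever } \ell\nmid n.
\]
\end{thm}

\begin{thm}[{\cite[Thm.~1.3]{rsvz}}]
\label{thm:square}
If $m\in\{3,5,7,11\}$ and the odd prime $\ell$ satisfies
$1+\ell^{k_m-2}\equiv\epsilon\,\ell^{(k_m-3)/2}\pmod m$ with
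$\epsilon\in\{\pm1\}$, then
\[
  \pb(m\ell^2n)\equiv0\pmod m \qquad\text{whenever }
  \kro{(-1)^{(k_m-1)/2}\,n}{\ell}=\epsilon.
\]
\end{thm}

Our purpose is to give a simpler proof of these two theorems.

\medskip

Both follow once $\sum\pb(mn)q^n$ is known to be, modulo $m$, an eigenform of
$T(\ell^2)$ with eigenvalue $1+\ell^{k_m-2}$. In \cite{rsvz} this series is
identified with a form of level $16$ by means of eta-quotients and the Sturm
bound. The authors construct a basis of the Eisenstein space of that level, and
compute its Fourier coefficients and Hecke eigenvalues. For $m=11$, where cusp
forms are present, they also bound the denominators of the coefficients and
check numerically that the form is Eisenstein modulo $11$.

We replace these steps by a symmetry. After the change $q\mapsto-q$, the series
is congruent to a form of level $4$ which is an eigenvector of the Fricke
involution, with sign $\kro{-1}{m}$ when $m>3$. The operator $T(\ell^2)$
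preserves the sign, and for $m\leq11$ a form with that weight and sign is
determined by its constant term. This gives the eigenform property and the
eigenvalue together. The argument uses no Eisenstein series, no Sturm bound and
no computed value of $\pb$. Its inputs are the classical theta identities, the
monomial basis in level $4$, and the definition and $q$-expansion of the Hecke
operators.

The same form yields Theorem~\ref{thm:exist} in a few lines from the usual
consequence of Serre's theorem on Hecke operators modulo $m$. The article
\cite{rsvz} also tabulates finitely many primes $\ell$ for $m=13,17,19$, found
by computer. We do not reprove those tables, but we show that the test behind
each entry reduces from $m-2$ congruences to one
(Proposition~\ref{prop:finite}).

\medskip

Several ingredients come from earlier work. Theorem~\ref{thm:cube} is due to
Treneer \cite{treneer} for $m=5$ and to Lovejoy and Osburn
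\cite{lovejoy-osburn} for $m=3$. Zheng \cite{zheng} treated $m=3,7,11$
separately; the proof there for $m=7$ reaches level $4$ through a Sturm bound
computation, and finds the Hecke action from an identity for divisor sums. The
congruence \eqref{eqn:frob} below was used by Wang \cite{wang} for $m=5$. Wei
\cite{wei} combined it with $T(m)$ for $m=11,13$ and computed the resulting
forms of level $4$, in order to prove other congruences. Small Hecke-stable
spaces were applied to $p(n)$ by Garvan \cite{garvan} and Yang \cite{yang}.
The two lemmas of Section~\ref{sect:fricke} are classical. What we add is the
determination of the Fricke sign, and the observation that it forces the
eigenform property.

\bigskip

Section~\ref{sect:prelims} lists the standard facts that we use.
Section~\ref{sect:fricke} describes the Hecke action on the Fricke eigenspaces
of small weight, and Section~\ref{sect:proofs} applies it to overpartitions.

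\section{Preliminaries}
\label{sect:prelims}

General references for this section are \cite[Chs.~III and IV]{koblitz} and
\cite[Sect.~1]{shimura}. We write $q=e^{2\pi iz}$ and $\Gamma=\Gamma_0(4)$, and
we use the principal square root. Congruences between elements of $\Zq$ are
meant coefficientwise.

\subsection*{Theta functions}

Let
\[
  \theta=\sum_{n\in\Z}q^{n^2},\qquad
  F=q\Bigl(\sum_{n\geq0}q^{n(n+1)}\Bigr)^4,\qquad
  t=\frac{16F}{\theta^4}.
\]
Thus $t$ is the modular lambda function evaluated at $2z$. The function
$\theta$ has no zeros in the upper half-plane, and Gauss's product formula
gives
\begin{equation}
\label{eqn:gf}
  \frac1\theta=\prod_{n\geq1}\frac{1+(-q)^n}{1-(-q)^n}
  =\sum_{n\geq0}(-1)^n\,\pb(n)q^n.
\end{equation}
The Fricke matrix $W=\smat{0&-1\\4&0}$ normalizes $\Gamma$, and
\begin{equation}
\label{eqn:W}
  \theta(Wz)=(-2iz)^{1/2}\,\theta(z),\qquad t(Wz)=1-t(z).
\end{equation}
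For odd $d>0$ let $\kappa_d$ be $1$ or $i$ according as $d\equiv1$ or
$3\pmod4$. Then
\begin{equation}
\label{eqn:mult}
  \theta(\gamma z)=\kappa_d^{-1}(4z+d)^{1/2}\,\theta(z),
  \qquad \gamma=\smat{a&b\\4&d}\in\Gamma.
\end{equation}

\subsection*{Modular forms of level 4}

Let $k\geq1$ be an integer. Real matrices $\sigma$ of positive determinant act
on the right, in weight $k/2$, by
\[
  (g|\sigma)(z)=\Bigl(\frac{\theta(z)}{\theta(\sigma z)}\Bigr)^{k}g(\sigma z).
\]
Let $\M_{k/2}$ be the space of $\Gamma$-invariant functions that are
holomorphic on the upper half-plane and at the cusps. This is the usual space
of weight $k/2$ and level $4$, with trivial character for odd $k$ and character
$\kro{-4}{\cdot}^{k/2}$ for even $k$. The monomials $\theta^{k-4j}F^j$ with
$0\leq j\leq k/4$ form a basis (\cite[Ch.~IV, Prop.~4]{koblitz},
\cite[Thm.~1.49]{web}). Equivalently,
\begin{equation}
\label{eqn:basis}
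  \M_{k/2}=\{\theta^kP(t)\,:\,P\in\C[X],\ \deg P\leq k/4\}.
\end{equation}
The cusps equivalent to $1/2$ are the fractions with denominator
$\equiv2\pmod4$. The form $\theta$ vanishes there, and $F$ does not.

\subsection*{Hecke operators}

Let $g=\sum_{n\geq0}a(n)q^n\in\M_{k/2}$, with $a(x)=0$ for $x\notin\Z$, and let
$\ell$ be an odd prime. The space $\M_{k/2}$ is preserved by $T(\ell)$ for even
$k$ and by $T(\ell^2)$ for odd $k=2\lambda+1$, where
\begin{align}
\label{eqn:Teven}
  g|T(\ell)&=\sum_{n\geq0}\Bigl(a(\ell n)
    +\kro{-1}{\ell}^{k/2}\ell^{k/2-1}a(n/\ell)\Bigr)q^n,\\
\label{eqn:Todd}
  g|T(\ell^2)&=\sum_{n\geq0}\Bigl(a(\ell^2n)
    +\kro{(-1)^\lambda n}{\ell}\ell^{\lambda-1}a(n)
    +\ell^{k-2}a(n/\ell^2)\Bigr)q^n.
\end{align}
In both cases $T(r)$ is defined by the double coset of $\smat{1&0\\0&r}$. This
means that $g|T(r)$ is a constant multiple of $\Av(g(z/r))$, where
\[
  \Av(A)=\frac1{[\Gamma:\Gamma']}\sum_{\sigma\in\Gamma'\backslash\Gamma}A|\sigma
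\]
and $\Gamma'$ is any subgroup of finite index that fixes $A$.

\section{Fricke eigenspaces of level 4}
\label{sect:fricke}

For $s\in\{\pm1\}$ let $\M^s_{k/2}=\{g\in\M_{k/2}:g|W=sg\}$. By \eqref{eqn:W},
this space consists of the forms $\theta^kP(t)$ in \eqref{eqn:basis} for which
\begin{equation}
\label{eqn:sym}
  P(1-X)=sP(X).
\end{equation}
In this section we prove the following.

\begin{prop}
\label{prop:eigen}
Let $k\geq3$ be odd, with $k<8$ if $s=1$ and $k<12$ if $s=-1$. Then
$g|T(\ell^2)=(1+\ell^{k-2})g$ for every $g\in\M^s_{k/2}$ and every odd prime
$\ell$.
\end{prop}

The first lemma is a case of Hecke's dimension formula for the theta group
\cite{hecke}.

\begin{lemma}
\label{lem:zero}
For $k$ and $s$ as in Proposition~\ref{prop:eigen}, a form in $\M^s_{k/2}$ with
constant term $0$ is zero.
\end{lemma}

\begin{proof}
The constant term of $\theta^kP(t)$ is $P(0)$. If it vanishes, then
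\eqref{eqn:sym} gives $P(1)=0$, and also $P(1/2)=0$ when $s=-1$. So $P$ has
more than $k/4$ roots, and $P=0$.
\end{proof}

The second is the standard commutation rule between $W$ and the Hecke
operators. We prove it for both parities of $k$ at once.

\begin{lemma}
\label{lem:sign}
Let $g\in\M^s_{k/2}$ and let $\ell$ be an odd prime. If $k$ is odd, then
$g|T(\ell^2)\in\M^s_{k/2}$. If $k$ is even, then $g|T(\ell)\in\M^{s'}_{k/2}$
with $s'=\kro{-1}{\ell}^{k/2}s$.
\end{lemma}

\begin{proof}
Let $r=\ell^2$ or $r=\ell$, respectively, and put $A(z)=g(z/r)$. From $g|W=sg$
and \eqref{eqn:W} we get $(A|W)(z)=s\,r^{k/2}g(rz)$. With $b=(r^2-1)/4$, the
matrices $\gamma=\smat{r&b\\4&r}$ and $\delta=\smat{1&b\\4&r^2}$ lie in
$\Gamma$ and satisfy $r\cdot\delta(z)=\gamma(z/r)$. Applying \eqref{eqn:mult}
first to $\delta$ and then to $\gamma$, we find
\[
  (A|W\delta)(z)=s\,r^{k/2}(4z+r^2)^{-k/2}\,g(\gamma(z/r))
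  =s\,\kappa_r^{-k}A(z).
\]
Since $W$ normalizes $\Gamma$ and $\delta\in\Gamma$, it follows that
\[
  \Av(A)|W=\Av(A|W)=\Av(A|W\delta)=s\,\kappa_r^{-k}\Av(A).
\]
It remains to note that $\kappa_{\ell^2}=1$ and
$\kappa_\ell^{2}=\kro{-1}{\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
The form $g|T(\ell^2)-(1+\ell^{k-2})g$ lies in $\M^s_{k/2}$ by
Lemma~\ref{lem:sign}, and has constant term $0$ by \eqref{eqn:Todd}. It is
therefore zero by Lemma~\ref{lem:zero}.
\end{proof}

\section{Proofs}
\label{sect:proofs}

We begin by placing the numbers $\pb(mn)$ in a Fricke eigenspace. Put $s_3=1$,
and $s_m=\kro{-1}{m}$ for primes $m>3$.

\begin{prop}
\label{prop:gm}
For every odd prime $m$ there is a form $g_m\in\M^{s_m}_{k_m/2}\cap\Zq$ with
\[
  g_m\equiv\sum_{n\geq0}(-1)^n\,\pb(mn)q^n\pmod m.
\]
\end{prop}

\begin{proof}
Write $\theta^{m-1}=\sum c(n)q^n$. Since $\theta(mz)\equiv\theta^m\pmod m$, we
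have $\theta(mz)\cdot\theta^{-1}\equiv\theta^{m-1}$. Keep the terms whose
exponent is divisible by $m$, and replace $q^m$ by $q$. By \eqref{eqn:gf} the
result is
\begin{equation}
\label{eqn:frob}
  \theta\cdot\sum_{n\geq0}(-1)^n\,\pb(mn)q^n\equiv\sum_{n\geq0}c(mn)q^n\pmod m.
\end{equation}
We may divide by $\theta$, which is a unit of $\Zq$.

Let $m=3$. As $3\mid x^2+y^2$ only when $3$ divides both $x$ and $y$, the right
side of \eqref{eqn:frob} is $\theta(3z)^2\equiv\theta^6$. We take
$g_3=\theta^5$.

Let $m>3$. By \eqref{eqn:Teven}, the right side of \eqref{eqn:frob} is
congruent to
\[
  h=\theta^{m-1}|T(m)\in\M_{(m-1)/2}\cap\Zq,
\]
and we take $g_m=h/\theta$. Since $W$ fixes $\theta^{m-1}$,
Lemma~\ref{lem:sign} shows that $h$, and hence $g_m$, has Fricke sign
$\kro{-1}{m}^{(m-1)/2}=s_m$.

To see that $g_m\in\M_{k_m/2}$, note from \eqref{eqn:Teven} that $h$ is a
linear combination of $\theta(mz)^{m-1}$ and the functions
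$\theta((z+j)/m)^{m-1}$, $0\leq j<m$. All of these vanish at the cusp $1/2$,
because $m/2$ and $(2j+1)/(2m)$ are equivalent to $1/2$. So the expansion of
$h$ in the monomial basis contains no pure power of $F$, and $h/\theta$ is
again a polynomial in $\theta$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:square}]
Write $k=k_m$. For $m=3,5,7,11$ the pair $(k,s_m)$ is, respectively,
\[
  (5,1),\qquad(3,1),\qquad(5,-1),\qquad(9,-1).
\]
Proposition~\ref{prop:eigen} thus gives $g_m|T(\ell^2)=(1+\ell^{k-2})g_m$ for
every odd prime $\ell$, including $\ell=m$. Let $\ell\nmid n$. Compare the
coefficients of $q^{\ell n}$ and of $q^n$ using \eqref{eqn:Todd}, and cancel
the common sign $(-1)^n$. Modulo $m$ we obtain
\begin{align}
\label{eqn:cube}
  \pb(m\ell^3n)&\equiv(1+\ell^{k-2})\,\pb(m\ell n),\\
\label{eqn:square}
  \pb(m\ell^2n)&\equiv\Bigl(1+\ell^{k-2}
    -\kro{(-1)^{(k-1)/2}\,n}{\ell}\ell^{(k-3)/2}\Bigr)\,\pb(mn).
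\end{align}
The hypotheses of the two theorems say that the factor in parentheses vanishes
modulo $m$ in \eqref{eqn:cube} and in \eqref{eqn:square}, respectively.
\end{proof}

\begin{rmk}
The proof never identifies $g_m$, but the symmetry does so. For $m\leq11$,
condition \eqref{eqn:sym} leaves only multiples of $P=1$ or of $P=1-2X$. Hence
$g_3,g_5,g_7,g_{11}$ are congruent to $\theta^5$, $\theta^3$,
$\theta^5-32\,\theta F$ and $\theta^9-32\,\theta^5F$. The last two agree with
the forms computed in \cite{zheng} and \cite{wei}.
\end{rmk}

For Theorem~\ref{thm:exist} we quote two further results, which are not used
elsewhere. Let $D=q\,\frac{d}{dq}$.
\begin{itemize}
\item If $g\in\M_{k/2}$ and $E$ is a modular form of even weight $w$ for
$\SL_2(\Z)$, then the Rankin--Cohen bracket $k\,g\,DE-2w\,E\,Dg$ is a cusp form
in $\M_{k/2+w+2}$ \cite[Sect.~7]{cohen}.
\item If $C\in\Zq$ is a cusp form of half-integral weight at least $5/2$ for
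$\Gamma_0(N)$, with $4\mid N$, and $m$ is a prime, then
$C|T(\ell^2)\equiv0\pmod m$ for a positive proportion of the primes
$\ell\equiv-1\pmod{Nm}$. This is Serre's theorem, transferred by the Shimura
correspondence; see \cite{ahlgren-ono} and \cite[Lemma~3.30]{web}.
\end{itemize}
We apply the bracket with an Eisenstein series of weight $m-1$, a familiar
device from the Serre--Swinnerton-Dyer theory of forms modulo $m$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $m=3$ every prime $\ell\equiv-1\pmod{48}$ works, by
Theorem~\ref{thm:cube}. Let $m>3$. By the von Staudt--Clausen theorem, the
Eisenstein series of level $1$ and weight $m-1$ has a multiple $E\in\Zq$ with
$E\equiv1\pmod m$. Then
\[
  C=k_m\,g_m\,DE-2(m-1)\,E\,Dg_m
  \equiv\sum_{n\geq1}(-1)^n\,2n\,\pb(mn)q^n\pmod m
\]
is a cusp form of weight $3m/2$ with integer coefficients. Regarding it as a
form of level $16$, we get $C|T(\ell^2)\equiv0\pmod m$ for a positive
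proportion of the primes $\ell\equiv-1\pmod{16m}$. For such $\ell$ and
$\gcd(n,m\ell)=1$, the coefficient of $q^{\ell n}$ gives
$2\ell^3n\,\pb(m\ell^3n)\equiv0\pmod m$, and $2\ell^3n$ is prime to $m$.
\end{proof}

For the next three primes the eigenspace has dimension two, so that one
condition on $\ell$ remains.

\begin{prop}
\label{prop:finite}
Let $m\in\{13,17,19\}$, let $k=k_m$, and let $\ell$ be an odd prime. If
\eqref{eqn:square} holds for $n=1$, then \eqref{eqn:cube} and
\eqref{eqn:square} hold for all $n$ prime to $\ell$.
\end{prop}

\begin{proof}
Here $(k,s_m)$ is $(11,1)$, $(15,1)$ or $(17,-1)$. As before, the form
\[
  G=g_m|T(\ell^2)-(1+\ell^{k-2})g_m=\theta^kP(t)
\]
lies in $\M^{s_m}_{k/2}\cap\Zq$ and has constant term $0$. By the proof of
Lemma~\ref{lem:zero} we can write $P=RQ$, where $R=X(1-X)$ if $s_m=1$ and
$R=X(1-X)(1-2X)$ if $s_m=-1$. Then $\deg Q\leq1$ and $Q(1-X)=Q(X)$, so $Q$ is
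constant. Thus $G$ is a scalar multiple of $\theta^kR(t)/16\in q+q^2\Zq$. The
scalar is the coefficient of $q$ in $G$, which is divisible by $m$ by
hypothesis. Hence $G\equiv0\pmod m$, and comparing coefficients gives
\eqref{eqn:cube} and \eqref{eqn:square}.
\end{proof}

\begin{rmk}
By Proposition~\ref{prop:finite}, Theorems~\ref{thm:cube} and~\ref{thm:square}
extend to $m=13,17,19$ for those $\ell$ that pass a test on the single value
$\pb(m\ell^2)$. We have not run this test, and we make no claim about the
individual entries of \cite[Tables~1 and~2]{rsvz}. The second table, at least
in the arXiv version we consulted, should be rechecked. Its entries for $m=13$
have $\ell\equiv2\pmod{13}$, so that $1+\ell^9\equiv6$ and $\ell^4\equiv3$, and
the factor in \eqref{eqn:square} does not vanish for either sign.
\end{rmk}

\end{document}
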